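\documentclass[preprint,aps,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\slsh}[1]{#1\hspace{-0.5em}/\hspace{0.05em}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Critical scaling of the bulk viscosity in the massive Gross-Neveu model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The bulk viscosity of the large-$N$ massive Gross-Neveu model is determined analytically across its chiral crossover, for small bare mass $m$ and zero chemical potential. I obtain the thermal six-fermion amplitude in closed form and then prove an asymptotic formula for the resulting Boltzmann problem, without truncating the space of trial functions. The result is $\zeta\simeq C_*N^3(T_c^2/m)\,\Phi$, where $C_*$ is a pure number fixed by a parameter-free variational problem and $\Phi$ is an explicit algebraic function of $(T-T_c)/m^{2/3}$. This function decreases strictly with temperature, including at the maximum of the trace anomaly. In particular $\zeta\propto1/m$ at $T_c$, and $\zeta\propto(T_c-T)^{3/2}/m^2$ below the crossover. The exponents arise because critical fluctuations of the condensate enhance the collision rate by a factor of the correlation length. I also discuss the weight of the transport peak in the bulk sum rule.
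\end{abstract}

\maketitle

\section{Introduction}

Bulk viscosity measures the dissipation caused by a uniform expansion. It vanishes in a scale-invariant system, and Kharzeev and Tuchin proposed that it should peak together with the trace anomaly near the QCD transition \cite{KT}. Their sum rule and their ansatz for the spectral density were later criticized \cite{MS,RS}. The question is difficult to settle in QCD, so models with a controlled collision term are valuable.

Fernandez-Fraile \cite{FF} proposed the massive Gross-Neveu model \cite{GN} for this purpose. It is asymptotically free, generates a mass dynamically, and has a sharply peaked trace anomaly. He showed that a bare mass $m$ breaks integrability and that three-body collisions give $\zeta=\mathcal O(N^3)$. A numerical calculation with three trial functions then gave a decreasing $\zeta(T)$, which steepens into a jump from infinity to zero at $T_c$ as $m\to0$. Such a calculation gives a lower bound on $\zeta$, so it cannot by itself exclude a peak. It also leaves the structure of the jump undetermined.

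Later work has addressed related systems. Dobado and Torres-Rincon found numerically that the large-$N$ linear sigma model has no maximum either, keeping elastic collisions \cite{DT}. Critical exponents of $\zeta$ have been derived from dynamical universality \cite{MS,NSF} and in the relaxation-time approximation \cite{SR}. In one spatial dimension there are results for quantum liquids \cite{MP}, a general formalism for nearly integrable gases \cite{LP}, and universal formulas close to a conformal point \cite{DD}. To my knowledge the critical behavior of the collision integral of Ref.~\cite{FF} has not been found.

Here I derive that behavior, with matching upper and lower bounds. The result is an explicit scaling function that resolves the jump and has no peak. As in Ref.~\cite{FF}, the limit $N\to\infty$ is taken first, at fixed $m>0$ and $T$, and the leading-order Boltzmann equation is the starting point. The theorem below is a statement about that equation.

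Section \ref{sec:model} gives the amplitude and Section \ref{sec:thermal} the equilibrium input. Section \ref{sec:kin} contains the kinetic problem and its solution near $T_c$. Sections \ref{sec:disc} and \ref{sec:concl} give a discussion and conclusions. The loop calculation and the estimates are in the Appendices.

\section{The massive Gross-Neveu model}\label{sec:model}

With a rescaled auxiliary field, the Lagrangian of Ref.~\cite{FF} is
\begin{equation}
\mathcal L=\sum_{a=1}^N\bar\psi_a(\ii\slsh{\partial}-\sigma)\psi_a-\frac{\sigma^2}{2g^2}+Nm\sigma .
\end{equation}
Let $M=\langle\sigma\rangle$ be the thermal fermion mass, $M_0$ its vacuum value, and $\gamma\equiv m/M$. The inverse $\sigma$ propagator is written $NK(q)$. I set $T=1$ except where $T$ is displayed.

It is convenient to treat antifermions as holes in the Dirac sea. A \emph{leg} is an on-shell momentum
\begin{equation}
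p^\pm=E\pm p=Mx^{\pm1},\qquad x\in\mathbb R\setminus\{0\},\qquad \theta=\ln|x| ,
\end{equation}
with $x<0$ for the sea. A \emph{line} is a transition $x\to x'$ of one flavor. It carries momentum $q=(\omega,k)=(E'-E,\,p'-p)$, with $q^\pm=\omega\pm k$ and $s=q^+q^-$. The line is spacelike if $xx'>0$, and otherwise timelike with $s\ge4M^2$. Put $B=(x'+x)/(x'-x)$. Then
\begin{equation}\label{kin}
\cE\equiv E+E'=Bk,\qquad \cP\equiv p+p'=B\omega,\qquad B^2=1-\frac{4M^2}{s},
\end{equation}
and $|\bar u'u|^2=|4M^2-s|=|\cE^2-\cP^2|$.

\subsection{Breaking of integrability}

Binary collisions only exchange momenta. The leading processes that relax the distribution involve three different flavors \cite{FF}. In the present notation a \emph{collision} is a set of three lines with $q_1+q_2+q_3=0$. This covers all the $3\to3$ and $2\leftrightarrow4$ channels.

Appendix \ref{app:loop} shows that, up to a phase and at any temperature, the amplitude is
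\begin{equation}\label{amp}
\mathcal M=\frac{\gamma V}{N^2}\prod_{i=1}^3\frac{\bar u_i'u_i}{K(q_i)},\qquad
V=\frac{M\lambda}{s_1s_2s_3+M^2\lambda},
\end{equation}
where
\[
\lambda=\sum_i s_i^2-2\sum_{i<j}s_is_j=(q_1^+q_2^--q_1^-q_2^+)^2 .
\]
The factor $\gamma$ expresses the known cancellation between trees and the fermion loop in the integrable theory \cite{ZZ,FF}.\footnote{As printed, Appendix B of Ref.~\cite{FF} multiplies each tree by $m/M$. The factor found here is $m/(MK_i)$, where $K_i$ belongs to the propagator absent from that tree. This factor tends to 1 at large $m$, as it must when the loop is negligible.}

The denominator of $V$ has a simple meaning. Let $z_1,\dots,z_6$ be the numbers $p_i'^+$ and $-p_i^+$, and let $e_n$ be their elementary symmetric polynomials. Conservation of $p^\pm$ says $e_1=e_5=0$. Define
\[
y_i=q_i^+p_i^+p_i'^+=-M^2(q_i^+)^2/q_i^- .
\]
Then $3e_3=\sum z_j^3=3\prod q_i^++3\sum y_i$. Since $\sum q_i^\pm=0$, we also have $\sum y_i=M^2\lambda/\prod q_i^-$. Therefore
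\begin{equation}\label{e3}
e_3=\frac{s_1s_2s_3+M^2\lambda}{q_1^-q_2^-q_3^-},\qquad Ve_3=\frac{y_1+y_2+y_3}{M}.
\end{equation}
So the denominator is proportional to the change of the spin-three charge $\sum(p^+)^3$. When $e_3=0$ the $z_j$ cancel in pairs, and the collision merely permutes momenta.

\section{The model at finite temperature}\label{sec:thermal}

Define
\[
\nu_n=(2n+1)\pi,\qquad \Omega_n=\sqrt{\nu_n^2+M^2},\qquad b=\sum_{n\ge0}\nu_n^{-3}=\frac{7\zeta_{\rm R}(3)}{8\pi^3},
\]
where $\zeta_{\rm R}$ is the Riemann function. The gap equation \cite{FF}, written as a Matsubara sum, is
\begin{equation}\label{gap}
\gamma=\frac m{M_0}+\frac1\pi\ln\frac T{T_c}+2\sum_{n\ge0}\Big(\frac1{\nu_n}-\frac1{\Omega_n}\Big),\qquad T_c=\frac{\ee^{\gamma_E}M_0}{\pi}.
\end{equation}
The last term is $bM^2/T^2+\mathcal O(M^4/T^4)$. The entropy density is that of free fermions of mass $M$, namely $(\pi NT/3)[1-3M^2/(2\pi^2T^2)+\dots]$. Differentiating it along \eqref{gap} gives
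\begin{equation}\label{cs}
c_s^{-2}-1=\frac{3M^2(1+\pi\gamma)}{\pi^3(\gamma+2bM^2)}\,[1+\mathcal O(M^2)] .
\end{equation}

On a line, the inverse propagator is a difference of one-leg functions (Appendix \ref{app:loop}):
\begin{equation}\label{K}
K=\gamma+B\Big[H'-H\mp\frac\ii4(\tau'-\tau)\Big],\qquad
H=\sum_{n\ge0}\frac{pE}{\Omega_n(E^2+\nu_n^2)},\qquad \tau=\tanh\frac E2 .
\end{equation}
The sign depends on the continuation to real frequency and drops out of $|K|$.

\begin{lemma}\label{lem:K}
Let $M\le1$ and $\Lambda=\max(|E|,|E'|)$. For an absolute constant $C$,
\begin{equation}\label{Kb}
\frac{|\cP|+\cE^2}{C(1+\Lambda)^4}\le|K|\le\gamma+C(|\cP|+\cE^2+\cP^2).
\end{equation}
As $\Lambda\to0$,
\[
{\rm Re}\,K=\gamma+[b+o(1)]\,\frac{\cE^2+\cP^2}2,\qquad |{\rm Im}\,K|=[1+o(1)]\,\frac{|\cP|}8 .
\]
\end{lemma}

\noindent\emph{Proof.} Put $U=pE$. Equation \eqref{kin} gives $B(U'-U)=(\cE^2+\cP^2)/2$. The $n$th term of $\dd H/\dd U$ lies between $\nu_n^2/[\Omega_n(E^2+\nu_n^2)^2]$ and $\Omega_n/(E^2+\nu_n^2)^2$. The mean value theorem then controls ${\rm Re}\,K$ from both sides.

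Next, $|{\rm Im}\,K|=|\cP|\,|\tau'-\tau|/(4|\omega|)\le|\cP|/8$. If $\Lambda\le1$ or $EE'<0$, this is at least $|\cP|/[C(1+\Lambda)]$. In the remaining case $\cE^2\ge|\cP|$, and the real part suffices. \hfill$\square$

\medskip
For a right-moving leg of energy $a$, the combination $H-\ii\tau/4$ tends as $M\to0$ to
\begin{equation}\label{f}
f(a)=\sum_{n\ge0}\Big(\frac1{\nu_n}-\frac1{\nu_n-\ii a}\Big).
\end{equation}

\section{Kinetic theory approach}\label{sec:kin}

I use the variational form of the linearized Boltzmann equation \cite{JY,ADM,FF},
\[
\zeta=\sup_\phi\frac{\langle\mathcal S|\phi\rangle^2}{\langle\phi|\hat{\mathcal C}|\phi\rangle},\qquad
\mathcal S=p^2-c_s^2\Big(E^2-TM\frac{\dd M}{\dd T}\Big).
\]
The trial function $\phi$ is even in $p$, common to all species, and square integrable with weight $w\,\dd\theta$, where $w=1/[4\cosh^2(E/2)]$. It is extended to the sea by $\phi(-x)=-\phi(x)$.

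The source is orthogonal to the zero mode $\phi=E$. Hence $\mathcal S=(1-c_s^2)(E^2-\bar E^2)$, with $\bar E^2=\int\dd p\,wE^2/\int\dd p\,w$, and
\begin{equation}
\langle\mathcal S|\phi\rangle=\frac{2N}\pi(1-c_s^2)\,\ell_M(\phi),\qquad
\ell_M(\phi)=\int_0^\infty\dd\theta\,w\,(E^2-\bar E^2)\,\phi .
\end{equation}

In the collision term each leg has measure $\dd\theta/4\pi$, and energy conservation turns the Pauli factors into $\prod_j1/[2\cosh(E_j/2)]$. There are $N^3/6$ triples of flavors, and a factor $1/2$ avoids counting a process and its inverse separately. This reproduces the channel multiplicities of Ref.~\cite{FF}. Associate with a line the measure
\begin{equation}\label{mu}
\dd\mu=\sum_{\rm signs}\frac{\dd\theta\,\dd\theta'}{64\pi^2}\frac{R}{\cosh\frac E2\cosh\frac{E'}2}
=\frac{\dd\omega\,\dd k}{(2\pi)^2}\,\varrho(q),
\end{equation}
where
\[
R=\frac{|4M^2-s|}{|K|^2},\qquad \varrho=\frac{|B|}{4\cosh\frac E2\cosh\frac{E'}2\,|K|^2}.
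\]
The second form uses $\dd\theta\,\dd\theta'|4M^2-s|=2|B|\,\dd\omega\,\dd k$ and the two preimages $(x,x')$ and $(-x',-x)$ of $q$. With \eqref{amp} we get $\langle\phi|\hat{\mathcal C}|\phi\rangle=\gamma^2\cQ(\phi)/12N$, where
\begin{equation}\label{Q}
\cQ(\phi)=\int\dd\mu_1\dd\mu_2\dd\mu_3\,(2\pi)^2\delta^{(2)}\Big(\sum q_i\Big)V^2(\Delta\phi)^2,\qquad
\Delta\phi=\sum_i[\phi(x_i')-\phi(x_i)] .
\end{equation}
Thus
\begin{equation}\label{zeta}
\zeta=\frac{48N^3}{\pi^2}\,\frac{(1-c_s^2)^2}{\gamma^2}\,\sup_\phi\frac{\ell_M(\phi)^2}{\cQ(\phi)} .
\end{equation}

\subsection{The limit of small thermal mass}

The following picture motivates the result. Near $T_c$ the condensate has large fluctuations with $k\sim M$ and $\omega\sim M^2$. Their total weight in $\dd\mu$ is
\begin{equation}\label{Xi}
\Xi=\int\frac{\dd k}{2\pi}\frac1{\gamma+b(k^2+4M^2)/2}=\frac1{\sqrt{2b(\gamma+2bM^2)}},
\end{equation}
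which is proportional to the correlation length. When one line is such a fluctuation, the other two describe the collinear fusion or splitting of hard fermions, $a+c\leftrightarrow a'$.

To describe that process, extend functions $F$ on $(0,\infty)$ as odd functions, put $c=a'-a$, and define
\begin{align}
Q_*(F)&=\int_{\mathbb R^2}\dd a\,\dd a'\;W(a,a')\,[F(a')-F(a)-F(c)]^2,\\
W(a,a')&=\frac{c^2}{a^2a'^2\,|f(a')-f(a)|^2\,|f(c)|^2\cosh\frac a2\cosh\frac{a'}2\cosh\frac c2},\\
\ell_*(F)&=\int_0^\infty\frac{\dd a}a\,\frac{a^2-\pi^2/3}{4\cosh^2(a/2)}\,F(a),\qquad
Z_*=\sup_{F\in C_c^\infty(0,\infty)}\frac{\ell_*(F)^2}{Q_*(F)} .\label{Z}
\end{align}
No parameter of the model appears in $Z_*$.

\begin{theorem}\label{thm}
The constant $Z_*$ is finite and positive. Fix any $\Gamma>0$.

(i) As $M/T\to0$, uniformly for $0<\gamma\le\Gamma M^2/T^2$,
\begin{equation}\label{main}
\zeta=[1024\,Z_*+o(1)]\,N^3T\,\frac{(1-c_s^2)^2}{\gamma^2}\sqrt{2b\Big(\gamma+\frac{2bM^2}{T^2}\Big)} .
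\end{equation}

(ii) For sufficiently small $M/T$ and $M^2/T^2\le\gamma\le\Gamma$,
\begin{equation}\label{tail}
\frac{m\,\zeta}{N^3T^2}\le C_\Gamma\bigg[\Big(\frac{M^3}{mT^2}\Big)^2+\Big(\frac MT\Big)^{1/2}\bigg].
\end{equation}
\end{theorem}

The proof follows the usual scheme for convergence of quadratic forms \cite{Mosco}. Regard $\phi$ on $\theta\ge0$ as a function of $a=p^+/2\ge M/2$, set it to zero for smaller $a$, and define
\[
\|\phi\|^2=\int_0^\infty\dd a\;a^{-7/2}\ee^{-3a/2}\phi(a)^2 .
\]
Since $\bar E^2\to\pi^2/3$, dominated convergence shows that $\ell_M\to\ell_*$ in the dual norm. Four further statements are proved in Appendices \ref{app:upper}--\ref{app:limit}.

\begin{lemma}\label{lem:trial}
Let $F\in C_c^\infty(0,\infty)$ and $\phi_F=F(p^+/2)+F(p^-/2)$. In the limit (i), $\cQ(\phi_F)/\Xi\to3Q_*(F)/64\pi^2$.
\end{lemma}

\begin{lemma}\label{lem:coer}
Let $\gamma\le\Gamma$, let $M$ be sufficiently small, and put $\kappa=\gamma+M^2$. For every $\phi$ there is a number $c_0$ such that
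\[
\|\phi-c_0E\|^2\le C_\Gamma\,\chi\,\cQ(\phi),\qquad
\chi=\frac{\kappa(\kappa+M)}{M^2}\,\big(1+\kappa^4M^{-5/2}\big).
\]
\end{lemma}

\begin{lemma}\label{lem:inf}
In the limit (i), if $\phi_M\to F$ weakly with respect to $\|\cdot\|$, then $\liminf\cQ(\phi_M)/\Xi\ge3Q_*(F)/64\pi^2$.
\end{lemma}

\begin{lemma}\label{lem:dense}
We have $0<Z_*<\infty$. Moreover $\ell_*(F)^2\le Z_*Q_*(F)$ for every $F$ with $\|F\|$ and $Q_*(F)$ finite.
\end{lemma}

\noindent\emph{Proof of Theorem \ref{thm}.} Lemma \ref{lem:trial} gives
\[
\liminf\ \Xi\,\sup_\phi\frac{\ell_M(\phi)^2}{\cQ(\phi)}\ge\frac{64\pi^2}3Z_* .
\]
For the reverse inequality, choose near-maximizers $\phi_M$ with $\cQ(\phi_M)=\Xi$. Subtract $c_0E$, which changes neither $\ell_M$ nor $\cQ$. In regime (i), $\chi=\mathcal O(M)$ and $\Xi=\mathcal O(1/M)$, so Lemma \ref{lem:coer} bounds $\|\phi_M\|$.

Along a subsequence $\phi_M$ has a weak limit $F$, and $\ell_M(\phi_M)\to\ell_*(F)$. Lemma \ref{lem:inf} gives $Q_*(F)\le64\pi^2/3$, and Lemma \ref{lem:dense} then gives $\ell_*(F)^2\le64\pi^2Z_*/3$. Inserting this in \eqref{zeta} proves (i). The argument applies to every sequence of admissible parameters, so the limit is uniform.

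For (ii), Lemma \ref{lem:coer} bounds the supremum in \eqref{zeta} by $C\chi$, and \eqref{cs} gives $1-c_s^2\le CM^2/\gamma$. Using $m=\gamma M$ and $\gamma\le\kappa\le2\gamma$,
\[
\frac{m\zeta}{N^3}\le C\,\frac{M^3(\gamma+M)}{\gamma^2}\big(1+\gamma^4M^{-5/2}\big)\le C\Big(\frac{M^4}{\gamma^2}+M^{1/2}\Big).
\]
This is \eqref{tail}. \hfill$\square$

\subsection{The scaling function}

Introduce
\[
z=\frac{T-T_c}{\pi T_c}\Big(\frac{T_c}m\Big)^{2/3},\qquad u=\frac{M^3}{mT_c^2}.
\]
As $m\to0$ at fixed $z$, the gap equation becomes
\begin{equation}\label{zu}
z=u^{-1/3}-b\,u^{2/3},
\end{equation}
which has one positive solution $u(z)$, strictly decreasing in $z$. Equations \eqref{cs} and \eqref{main} give
\begin{equation}\label{scal}
\boxed{\;\zeta\simeq C_*N^3\,\frac{T_c^2}m\,\Phi,\qquad
\Phi=\sqrt{u(1+2bu)}\,\bigg[\frac{3u}{\pi^3+(3+2\pi^3b)u}\bigg]^2,\;}
\end{equation}
with $C_*=1024\sqrt{2b}\,Z_*$. Both factors of $\Phi$ increase with $u$. Therefore \emph{$\Phi$ is a strictly decreasing function of temperature}.

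The convergence $m\zeta/(N^3T_c^2)\to C_*\Phi$ is uniform on the whole range $z\ge z_0$, $T\le T_1$, for any fixed $z_0$ and $T_1>T_c$. For bounded $z$ this is part (i) of the theorem. For $T_c\le T\le T_1$, Eq.~\eqref{gap} shows that $M\to0$ uniformly, that $\gamma$ stays bounded, and that $u\le Cz^{-3}$. Part (ii) then makes $m\zeta/N^3$ uniformly small at large $z$. Consequently, any increase of $\zeta$ between two temperatures in this range is $o(N^3T_c^2/m)$.

There are three characteristic regimes.
\begin{itemize}
\item At $T=T_c$ one has $u=1/b$, so $\zeta\propto N^3T_c^2/m$.

\item For $(m/T_c)^{2/3}\ll1-T/T_c\ll1$, part (i) still applies and gives
\begin{equation}\label{below}
\zeta\simeq2048\,b\,Z_*\Big[\frac{12}{12+7\zeta_{\rm R}(3)}\Big]^2\frac{N^3M^3}{m^2},\qquad
M^2\simeq\frac{T_c(T_c-T)}{\pi b}.
\end{equation}
Although $\zeta$ diverges in the chiral limit for these temperatures, the coefficient of $1/m^2$ vanishes at $T_c$ with exponent $3/2$.

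\item For $z\to+\infty$, $\Phi\simeq9z^{-15/2}/\pi^6$. This tail of the scaling function corresponds to $\zeta\propto m^4(T-T_c)^{-15/2}$.
\end{itemize}

The maximum of the trace anomaly lies inside the scaling window. Let $\Theta=(\epsilon-P+2P_b)/T^2$, with $P_b$ the vacuum pressure. It is stationary where
\[
c_s^{-2}-1=\frac{2T^2\Theta}{\epsilon+P}.
\]
At $T_c$ and $m\to0$ we have $\Theta=NM_0^2/(2\pi T_c^2)$ and $\epsilon+P=\pi NT_c^2/3$, so the right side is $3\ee^{-2\gamma_E}$. By \eqref{cs}, the maximum sits at the finite value
\[
u=\frac{\pi^3}{\ee^{2\gamma_E}-7\zeta_{\rm R}(3)/4}.
\]
The function $\Phi$ is smooth there and has nonzero slope.

\section{Discussion}\label{sec:disc}

\subsection{Sum rule in the bulk channel}

Reference \cite{FF} argued that the transport peak drops out of the bulk sum rule below $T_c$, because its height diverges as $m\to0$ while the sum rule stays finite. The standard relaxation argument \cite{LL} suggests a different resolution. The following is a physical argument and is not part of Theorem \ref{thm}.

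The area of the peak in the frequency-dependent viscosity, including the customary factor $2/\pi$, is $(\epsilon+P)(c_\infty^2-c_s^2)$. Here $c_\infty$ is the sound speed with frozen occupation numbers and a self-consistent mass. Differentiating the mean-field energy twice with respect to the length gives
\[
(\epsilon+P)c_\infty^2=2N\int\frac{\dd p}{2\pi}\,n_F\Big(\frac{2p^2}E+\frac{p^2M^2}{E^3}\Big)-\frac{NM^2J^2}{\gamma+1/\pi-J},
\qquad J=\int\frac{\dd p}\pi\,\frac{n_FM^2}{E^3}.
\]
For small $M$, $1/\pi-J\simeq M/4T$, and hence $c_\infty\to1$. The area tends to $(\epsilon+P)(1-c_s^2)$, which is of order $N$ throughout the crossover. By \eqref{scal}, the ratio of area to height is of order $m/N^2$. The growing height is thus compensated by a width that shrinks with $m$, and the peak does contribute at leading order.

\subsection{Other systems}

At a liquid-gas critical point the slow variable is the order parameter, and critical slowing down makes $\zeta$ diverge \cite{MS}. In the present limit the slow variable is the fermion distribution, whose relaxation time grows as $N^2$. Order-parameter fluctuations act as scatterers, so they \emph{reduce} $\zeta$ by the factor $1/\Xi$. A treatment with a noncritical relaxation time misses this factor.

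The order of limits matters. At finite $N$, hydrodynamic long-time tails eventually dominate in one dimension \cite{KY}, and Eq.~\eqref{scal} does not describe that regime.

\section{Conclusions}\label{sec:concl}

The six-fermion amplitude of the massive Gross-Neveu model reduces to the single product \eqref{amp}. This makes it possible to control the full collision integral near the chiral transition. The bulk viscosity obeys the scaling law \eqref{scal}, whose shape is explicit and strictly decreasing. The absence of a peak, seen numerically in Ref.~\cite{FF}, is thereby established near the chiral limit, together with the critical exponents and the crossover between them.

I have not evaluated the number $Z_*$, which affects only the overall normalization. Nor have I proved monotonicity at finite $m$ or far below $T_c$.

\appendix

\section{Factorization of the fermion loop}\label{app:loop}

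The reduction of two-dimensional loops to bubbles is known \cite{KaTo,Berg}, and its thermal form was given in Ref.~\cite{FF}. I rederive it in a form that allows the coefficients to be summed.

\emph{Trees.} Let $S(l)=(\slsh l+M)/(l^2-M^2)$, and define $t_1$ by
\[
\bar u_1'\,[S(p_1-q_2)+S(p_1-q_3)]\,u_1=t_1\,\bar u_1'u_1 .
\]
The intermediate momenta are $X\pm Y$, with $X=(p_1+p_1')/2$ and $Y=(q_3-q_2)/2$. The conserved current is orthogonal to $q_1$, so in two dimensions
\[
\bar u_1'\gamma^\mu u_1=\frac{MX^\mu}{X^2}\,\bar u_1'u_1 .
\]
The two denominators are $D\pm2X\cdot Y$, where
\[
D=\frac{s_2+s_3-s_1}2,\qquad D^2=s_2s_3+\frac\lambda4 .
\]
Decomposing $Y$ along the orthogonal vectors $X$ and $q_1$ gives $4(X\cdot Y)^2=-X^2\lambda/s_1$, with $X^2=M^2-s_1/4$. It follows that
\begin{equation}
t_1=M\,\frac{4D-4(X\cdot Y)^2/X^2}{D^2-4(X\cdot Y)^2}
=M\,\frac{2s_1(s_2+s_3-s_1)+\lambda}{s_1s_2s_3+M^2\lambda}.
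\end{equation}
The cyclic sum of $2s_1(s_2+s_3-s_1)$ is $-2\lambda$. Hence $t_1+t_2+t_3=V$.

\emph{Loops.} After the Matsubara sum, the one-loop $n$-point vertex of $\sigma$ is $-N\langle A_n\rangle$. Here
\[
\langle\,\cdot\,\rangle=\frac1{8\pi}\int\frac{\dd x}{|x|}\,\tanh\frac{|E|}2\,(\,\cdot\,),
\]
and the $A_n$ are forward-scattering amplitudes \cite{Barton}:
\begin{align*}
A_1&=2M,\\
A_2(q)&=2+(4M^2-s)\Big[\frac1{s+2p\cdot q}+\frac1{s-2p\cdot q}\Big],\\
A_3&=\sum_{i\ne j}{\rm tr}\big[(\slsh p+M)S(p+q_i)S(p+q_i+q_j)\big].
\end{align*}
The gap equation reads $\gamma=1/(Ng^2)-\langle2\rangle$. Therefore $K=\gamma-\langle A_2-2\rangle$.

For generic $q_i$, $A_3$ is a rational function of $x$ with simple poles at $(p\pm q_i)^2=M^2$. At such a pole the residue factorizes into $t_i$ times the residue of $A_2(q_i)$. The coefficient is the same at all four poles belonging to $q_i$, because $t_i$ depends only on $s_1,s_2,s_3$.

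Both $A_3$ and $A_2-2$ vanish as $x\to0$ and $x\to\infty$. For $A_3$, this is because each numerator is linear in the on-shell $p$ and each denominator is quadratic. Liouville's theorem gives $A_3=\sum_it_i[A_2(q_i)-2]$. The triangle vertex is therefore $N\sum_it_i(K_i-\gamma)$.

Each external line produces a field $-\bar u_i'u_i/(NK_i)$. Adding the trees and the triangle gives
\[
\frac1{N^2}\prod_i\frac{\bar u_i'u_i}{K_i}\,\Big[\sum_it_iK_i-\sum_it_i(K_i-\gamma)\Big],
\]
which is \eqref{amp}.

\emph{The bubble.} Let $q$ belong to the line $x\to x'$, and label the loop leg by $\xi$. Partial fractions give
\[
A_2-2=2B\Big[\frac{\xi^2}{\xi^2-x'^2}-\frac{\xi^2}{\xi^2-x^2}\Big].
\]
The poles at $\xi^2=x^2$ and $\xi^2=x'^2$ produce the imaginary part of \eqref{K}. Symmetrizing the principal value under $\xi\to1/\xi$ gives $B(H'-H)$, with
\[
H=\frac{pE}{4\pi}\,{\rm PV}\!\int\dd l\,\frac{\tanh(E_l/2)}{E_l\,(p^2-l^2)} .
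\]
Inserting $\tanh(E_l/2)/E_l=4\sum_{n\ge0}(l^2+\Omega_n^2)^{-1}$ and integrating gives \eqref{K}.

\section{The collision integral on smooth functions}\label{app:upper}

This Appendix proves Lemma \ref{lem:trial}. Here $\lesssim$ allows an $M$-independent constant and a fixed power of $1+\max_j|E_j|$. Such powers are absorbed by the Fermi factors, leaving a factor $\exp(-\sum_j|E_j|/4)$ that is understood in all integrals. Passing to subsequences, assume $\gamma/M^2\to g_0$.

\emph{Cancellation of the pole.} Consider first $F^+=F(p^+/2)$. Write $F(z/2)=zG(z^2)$, and replace $G$ by its Hermite interpolant of degree at most five at the six points $z_j^2$. Since $G$ is smooth, the coefficients of the interpolant are $\lesssim1$.

Thus $\Delta F^+$ is a combination of odd power sums of the $z_j$. When $e_1=e_5=0$, each such sum is a polynomial in the remaining $e_n$ that vanishes at $e_3=0$, so it is divisible by $e_3$. By \eqref{e3},
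\begin{equation}\label{VF}
|V\Delta F^+|\lesssim M^{-1}\max_i|y_i| .
\end{equation}
Also $\Delta F^+=0$ unless some line is \emph{hard}, meaning that it has a leg with $|E|\ge\delta\equiv\min{\rm supp}\,F$.

\emph{Bounds on a line.} Call a line \emph{slow} if $v\equiv\omega/k$ satisfies $|v|\le1/4$. Let $L$ be the difference between the largest and smallest of the six rapidities. Then $|s|$ and $|4M^2-s|$ are at most $4M^2\cosh L$.

For spacelike lines, $|\cE|\ge\max(2M,|k|,\Lambda)$. Lemma \ref{lem:K} gives $R\lesssim\cE^{-2}$ for these lines, and $R\lesssim|s|/\omega^2$ for all lines. It follows that
\begin{gather}
R\lesssim1\ \text{ if not slow},\qquad R\lesssim M^{-2},\qquad (q^+)^2R\lesssim1,\qquad
R\lesssim M^2\cosh L\ \text{ if hard},\label{Rb}\\
\varrho\lesssim\frac1{|B|\,\omega^2},\qquad
\varrho\lesssim\frac1{|k|\,|\cE|\,(v^2+\cE^2)}\ \text{ if slow}.\label{rb}
\end{gather}
For the hard case, use $|K|\gtrsim\cE^2\ge\delta^2$ if the line is spacelike, and $|\omega|\ge\delta$ if it is timelike.

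We also need the phase-space bound
\begin{equation}\label{ps}
\int\prod_{j=1}^6\dd\theta_j\;\delta^{(2)}\Big(\sum q_i\Big)\,M^2\cosh L\;\ee^{-\sum|E_j|/4}\le C\ln^4\frac1M .
\end{equation}
To prove it, solve the constraint for the two extreme rapidities. There are at most two solutions, with Jacobian $M^2\sinh L$. Now $\coth L\le1+1/L'$, where $L'$ is the spread of the other four rapidities. This is locally integrable, and each of those four is cut off at $|\theta|\sim\ln(1/M)$.

\emph{Decomposition.} Label the lines so that $|y_1|$ is largest and $|\omega_2|\ge|\omega_3|$. This costs a factor 6 and implies $|\omega_1|\le2|\omega_2|$. There are four regions.

(I) $|p_1^+p_1'^+|\le2M^2$. Here $(V\Delta F^+)^2\lesssim M^2(q_1^+)^2$. Let $h$ be a hard line and $j,l$ the other two. Then $(q_1^+)^2\lesssim(q_j^+)^2+(q_l^+)^2$, so \eqref{Rb} gives
\[
M^2(q_1^+)^2R_1R_2R_3\lesssim R_h\lesssim M^2\cosh L .
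\]
By \eqref{ps}, this region contributes $\mathcal O(\ln^4(1/M))$.

Outside (I), $|q_1^-|<|q_1^+|/2$, so $|\omega_1|$ is comparable to $|q_1^+|$. Put $a=p_1^+/2$ and $a'=p_1'^+/2$. Equation \eqref{VF} and the bound $R_1\lesssim|s_1|/\omega_1^2$ give
\begin{equation}\label{line1}
(V\Delta F^+)^2\,\dd\mu_1\lesssim\omega_1^2\,|aa'|\,\dd\theta_1\dd\theta_1'=\omega_1^2\,\dd a\,\dd a' .
\end{equation}

(II) Line 3 is not slow. Then $\omega_1^2R_2R_3\lesssim|s_2|\lesssim M^2\cosh L$, and \eqref{ps} again gives $\mathcal O(\ln^4(1/M))$.

(III) Line 3 is slow and $4M^2\le s_2<8M^2$. Now $\omega_1^2\dd\mu_2\lesssim M^2\dd\theta_2\dd\theta_2'$ with $|\theta_2-\theta_2'|$ bounded. This has total mass $\mathcal O(M^2\ln(1/M))$.

Fix line 2 and the smaller in modulus of $a,a'$, and vary the larger, say $a'$. Since $(p_1'^+)^2>2M^2$, we have $|\dd k_3|\le3|\dd\omega_3|$ and $|\dd a'|\le2|\dd\omega_3|$. Hence $|\dd a'|\le8|k_3|\,|\dd v_3|$. For each fixed $|v|\le1/4$, the function $\omega_3-vk_3$ is monotonic on each half-line of $a'$, so each value of $v_3$ occurs at most twice. By \eqref{rb},
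\[
\int\dd a'\,\varrho(q_3)\lesssim\int\frac{\dd v}{M(v^2+M^2)}\lesssim M^{-2}.
\]
The region contributes $\mathcal O(\ln(1/M))$.

(IV) Line 3 is slow and $B_2^2\ge1/2$. Then $\omega_1^2\varrho(q_2)\lesssim1$. Put
\[
k_3=M\hat k,\qquad v_3=M\hat v,\qquad \varepsilon=\sqrt{\hat k^2+4},
\]
so that $|\cE_3|\ge M\varepsilon$. By \eqref{rb} and \eqref{line1}, $M$ times the integrand is bounded by the integrable, $M$-independent density
\[
C\,\ee^{-(|a|+|a'|)/4}\,\frac{\dd a\,\dd a'\,\dd\hat k\,\dd\hat v}{\varepsilon(\hat v^2+\varepsilon^2)} .
\]

\emph{The limit in region (IV).} Fix $(a,a',\hat k,\hat v)$ with $a$, $a'$, $a'\pm a$ and $\hat k$ nonzero. Such a point belongs to (IV) for small $M$. We have
\[
s_1,s_3=\mathcal O(M^2),\qquad s_2\simeq-2cM\hat k,\qquad \lambda\simeq4c^2M^2\hat k^2,
\]
and therefore $MV\to1$. Line 2 has one right-moving leg with $|E|\to|c|$. Its other leg, and both legs of line 3, have energies of order $M$. Thus $\Delta F^+\to F(a')-F(a)-F(c)$. Equation \eqref{K} and Lemma \ref{lem:K} give
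\begin{equation}\label{lims}
\begin{split}
\frac{\dd\mu_1}{M^2}\,\varrho(q_2)&\to\frac{W(a,a')}{256\pi^2}\,\dd a\,\dd a',\\
M\,\dd\mu_3&\to\frac{\varepsilon\,\dd\hat k\,\dd\hat v}{16\pi^2\,[(g_0+b\varepsilon^2/2)^2+\varepsilon^2\hat v^2/64]} .
\end{split}
\end{equation}
The second measure has total mass $\lim M\Xi$. Dominated convergence yields $\cQ(F^+)/\Xi\to6Q_*(F)/256\pi^2$.

By parity, $F^-=F(p^-/2)$ gives the same limit. At each fixed point of (IV), $\Delta F^-=0$ for small $M$. Hence the part of $\cQ(F^+)$ on which $\Delta F^-\ne0$ is $o(1/M)$. By the Cauchy--Schwarz inequality, so is the cross term. The total is $12Q_*(F)/256\pi^2$, as claimed. \hfill$\square$

\section{Lower bounds on the collision integral}\label{app:lower}

From here on $C$ denotes a constant independent of $M$, $\gamma$, $\phi$ and the momenta. Since the integrand of $\cQ$ is nonnegative, any subset of collisions gives a lower bound.

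\subsection*{Proof of Lemma \ref{lem:coer}}

\emph{Step 1: energies of order $M$.} Fix a large $\theta_0$ and keep the collisions with all $|\theta_j|\le\theta_0$. On these, $|K|\le C(\kappa+M)$. Scaling out $M$ gives
\[
\cQ\ge C^{-1}M^2(\kappa+M)^{-6}\cQ_0 ,
\]
where $\cQ_0$ is a fixed integral of $(\Delta\phi)^2$ with an almost everywhere positive weight. I claim that, for some $c_0$,
\begin{equation}\label{base}
\int_{-\theta_0}^{\theta_0}\dd\theta\,(\phi-c_0E)^2\le C\cQ_0(\phi)\le C\,\frac{(\kappa+M)^6}{M^2}\,\cQ(\phi).
\end{equation}

Choose a generic $3\to3$ collision with six distinct rapidities, of spread less than some $d<\theta_0$. Nearby collisions are labeled by the largest rapidity $\theta$ and three boost-invariant coordinates. Each difference $\theta-\theta_j$ has nonzero gradient in those coordinates, because the constraint can be solved for two of the other four legs.

Average $\Delta\phi$ over the three coordinates with a smooth bump function. This gives
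\[
\phi=h*\phi+r\quad\text{on }(d-\theta_0,\theta_0),\qquad \int r^2\,\dd\theta\le C\cQ_0(\phi),
\]
where $h$ is a smooth kernel supported in $(0,d)$.

Suppose the first inequality in \eqref{base} fails. Then there are even functions $\phi_n$, of unit norm in $L^2(-\theta_0,\theta_0)$ and orthogonal to $\cosh\theta$, with $\cQ_0(\phi_n)\to0$. Convolution with $h$ is compact. Using evenness, a subsequence therefore converges strongly on the whole interval to a smooth function $\phi$. By Fatou's lemma, $\Delta\phi=0$ for collisions within the interval.

In particular, $\sum_{i=1}^3\phi(\theta_i)$ is constant along the curves on which $\sum\ee^{\theta_i}$ and $\sum\ee^{-\theta_i}$ are fixed. This means $\det[\phi'(\theta_i),\ee^{\theta_i},\ee^{-\theta_i}]=0$ for all triples. Hence $\phi=c_1\cosh\theta+c_2$. A $2\to4$ collision forces $c_2=0$, and orthogonality forces $c_1=0$. This contradicts the unit norm and proves \eqref{base}. From now on replace $\phi$ by $\phi-c_0E$.

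\emph{Step 2: higher energies.} Fix a large constant $A$. Keep the collisions in which line 1 has $p_1'^+=2a'$ and $p_1^+=2\alpha a'$, with
\[
a'\ge AM,\qquad 0.45\le\alpha\le0.55,\qquad M\le k_3\le2M,\qquad |\omega_3|\le\frac{\min(\kappa,M)}{10}.
\]
On line 3, $|K|\le C\kappa$. Thus $\varrho(q_3)\ge C^{-1}\kappa^{-2}$ on a region of area comparable to $M^2\kappa/(\kappa+M)$.

Line 2 is spacelike. Its incoming leg has $p^+/2=\tilde c$, where
\[
\tilde c=(1-\alpha)a'+\mathcal O(M),\qquad \frac{\partial\tilde c}{\partial a'}=1-\alpha+\mathcal O(A^{-2}).
\]
Its outgoing leg has $p^-=k_3-\omega_3+\mathcal O(M/A)$.

We have $s_1s_2s_3/(M^2\lambda)=\mathcal O(1/A)$, so $V^2\ge1/(2M^2)$. On lines 1 and 2, $|K|\le C(\kappa+a'+a'^2)$. Let an overbar denote the uniform average over $(\alpha,k_3,\omega_3)$. Then
\[
\cQ\ge\frac{M^2}{C\kappa(\kappa+M)}\int_{AM}^\infty\frac{\dd a'}{a'}\,\frac{\ee^{-a'}\;\overline{(\Delta\phi)^2}}{(\kappa+a'+a'^2)^4},
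\]
and consequently
\begin{equation}\label{split}
\int_{AM}^\infty\dd a'\,a'^{-7/2}\ee^{-3a'/2}\;\overline{(\Delta\phi)^2}\le C\chi\,\cQ .
\end{equation}

Now write
\[
\phi(a')=\Delta\phi+\phi(\alpha a')+\phi(\tilde c)+\text{three soft terms},
\]
and apply the triangle inequality in the norm on the left of \eqref{split}. A change of variables bounds each of the two hard terms by $(0.55)^{5/4}[1+\mathcal O(1/A)]\,\|\phi\|$. Since $2(0.55)^{5/4}<0.95$, their sum is at most $0.96\,\|\phi\|$ for large $A$.

The three soft legs have bounded rapidities, each with $|\partial\theta/\partial k_3|$ comparable to $1/M$. Take $\theta_0$ large enough to include these legs and the range $a'\le AM$. By \eqref{base}, the squared norms of the soft terms, and of $\phi$ restricted to $a'\le AM$, are at most
\[
CM^{-5/2}\,\frac{(\kappa+M)^6}{M^2}\,\cQ\le C\chi\,\cQ .
\]
The last inequality follows by treating $M^2\le\kappa\le M$ and $\kappa\ge M$ separately. Altogether,
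\[
\|\phi\|\le0.96\,\|\phi\|+C\sqrt{\chi\cQ}.
\]
Since $\|\phi\|$ is finite for every admissible trial function, the lemma follows. \hfill$\square$

\subsection*{Proof of Lemma \ref{lem:inf}}

Pass to a subsequence that realizes the lower limit and has $\gamma/M^2\to g_0$. Restrict $(a,a',\hat k,\hat v)$ to a compact set on which $a$, $a'$, $a'\pm a$ and $\hat k$ do not vanish. This set has twelve images under relabeling of lines and parity, and they are disjoint for small $M$. On it, the convergence in \eqref{lims} and the limit $MV\to1$ are uniform.

The three soft legs have bounded rapidities, with bounded marginal densities. On any bounded rapidity interval,
\[
\int\phi_M^2\,\dd\theta\le CM^{5/2}\|\phi_M\|^2\to0 .
\]
So their terms in $\Delta\phi_M$ tend to zero strongly. The argument of $\phi_M$ on the hard leg of line 2 converges, together with its first derivatives, to $\pm c$. Hence $\Delta\phi_M$ converges weakly in $L^2$ to $F(a')-F(a)-F(c)$.

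Weak lower semicontinuity of the $L^2$ norm gives the required bound restricted to the compact set. Exhausting the domain by such sets proves the lemma. \hfill$\square$

\section{The limiting variational problem}\label{app:limit}

This Appendix proves Lemma \ref{lem:dense}. Let $\Lambda=\max(|a|,|a'|,|c|)$.

\emph{Bounds on the kernel.} We have $|f'|\le1/8$. The massless limit of Lemma \ref{lem:K} gives $|f(a')-f(a)|\ge|c|/[C(1+\Lambda)^4]$. Therefore
\begin{equation}\label{Wb}
\frac{\ee^{-\Lambda}}{(aa'c)^2}\le W\le C(1+\Lambda)^{16}\frac{\ee^{-\Lambda}}{(aa'c)^2}.
\end{equation}

I also need
\begin{equation}\label{dbl}
W(a/\rho,a'/\rho)\le C\,W(a,a')\qquad\text{for }\tfrac12\le\rho\le1 .
\end{equation}
It suffices to show that the dilation reduces $|f(a')-f(a)|$ by at most a constant factor. The real part of this difference is
\[
(a'^2-a^2)\sum_{n\ge0}\frac{\nu_n}{(\nu_n^2+a^2)(\nu_n^2+a'^2)},
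\]
which has that property term by term. The imaginary part has modulus $|\tanh(a'/2)-\tanh(a/2)|/4$. It has the property if $aa'\le0$ or if $|a|,|a'|\le2$. In the remaining case it is bounded by a constant times the modulus of the real part, since $({\rm Re}f)'$ dominates the exponentially small derivative of $\tanh(a/2)$ for $a\ge1$. This proves \eqref{dbl}.

\emph{Coercivity.} Suppose $\|F\|$ and $Q_*(F)$ are finite. Let $(\mathsf TF)(a)$ be the average of $F(\alpha a)+F((1-\alpha)a)$ over $0.45\le\alpha\le0.55$, and put $r=F-\mathsf TF$. Define
\[
\|F\|_1^2=\int_0^\infty\dd a\,a^{-5}\ee^{-a}F^2 .
\]
The lower bound in \eqref{Wb} gives $\|r\|_1^2\le CQ_*(F)$. The operator $\mathsf T$ has norm at most $2(0.55)^{5/4}<1$ for $\|\cdot\|$, and at most $2(0.55)^2<1$ for $\|\cdot\|_1$. Thus $F=\sum_{n\ge0}\mathsf T^nr$, and
\begin{equation}\label{coer*}
\|F\|^2\le C\|F\|_1^2\le CQ_*(F).
\end{equation}
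Since $\ell_*$ is bounded in $\|\cdot\|$, this shows $Z_*<\infty$.

\emph{Continuity.} For $0<\eta<1$, define
\[
\|F\|_{Y}^2=\int_0^\infty\dd a\,a^{-5}\ee^{-(1-\eta)a}\,[F^2+a^2F'^2].
\]
Order $|a|,|a'|,|c|$ as $r_1\le r_2\le r_3=r_1+r_2$. Then
\[
[F(a')-F(a)-F(c)]^2\le2F(r_1)^2+2r_1\int_{r_2}^{r_3}F'^2 ,
\]
and \eqref{Wb} gives $W\le C_\eta\,r_1^{-2}r_3^{-4}\ee^{-(1-\eta)r_3}$. Integrating first over the variables on which $F$ and $F'$ do not depend yields
\[
Q_*(F)\le C_\eta\|F\|_Y^2 .
\]
In particular $Q_*$ is finite on $C_c^\infty(0,\infty)$, so $Z_*>0$. Cutting off near $0$ and $\infty$ and mollifying shows that $C_c^\infty(0,\infty)$ is dense for $\|\cdot\|_Y$. Therefore $\ell_*(F)^2\le Z_*Q_*(F)$ holds whenever $\|F\|_Y<\infty$.

\emph{Approximation.} For general $F$ and small $\eta$, put
\[
F_\eta(a)=\int\dd\rho\,j_\eta(\rho)\,F(\rho a),
\]
where $j_\eta$ is a smooth probability density supported in $[1-2\eta,1-\eta]$. By \eqref{coer*} and a change of variables, $\|F_\eta\|_Y<\infty$.

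Dilations with $1/2\le\rho\le1$ are uniformly bounded for $\|\cdot\|$. By \eqref{dbl} they are also uniformly bounded on $L^2(W\,\dd a\,\dd a')$. They are therefore strongly continuous at $\rho=1$ in both spaces. Dilation commutes with forming $F(a')-F(a)-F(c)$, so $\|F_\eta-F\|\to0$ and $Q_*(F_\eta-F)\to0$ as $\eta\to0$. The inequality for $F_\eta$ passes to the limit. \hfill$\square$

\end{document}
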